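\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\renewcommand{\P}{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\F{{\mathcal F}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\C{{\mathcal C}}
\newcommand\I{{\mathcal I}}
\newcommand\K{{\mathcal K}}
\newcommand\eps{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Moderate deviations for the left random walk on $GL_d(\R)$ without irreducibility or proximality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a functional moderate deviation principle for products of independent and identically distributed elements of $GL_d(\R)$, under a moment of order 2 and Arcones's tail condition, with no algebraic assumption on their law. The rate function is the image of a Gaussian one by an explicit last passage functional. For the singular values, the tail condition is also necessary at all scales of order at least $\sqrt{n\log n}$, and at every moderate scale in the irreducible case. The same proof gives an invariance principle for every law with a moment of order 2.
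\end{abstract}

\section{Introduction}

Consider independent random elements $Y_1,Y_2,\ldots$ of $G=GL_d(\R)$, all with law $\mu$, and their products $A_n=Y_n\cdots Y_1$. We write $\Gamma_\mu$ for the semigroup generated by the support of $\mu$, $\|\cdot\|$ for the Euclidean operator norm, and $N(g)=\max(\|g\|,\|g^{-1}\|)$. The letter $x$ stands for a nonzero real matrix with $d$ rows. Thus $\|A_nx\|$ covers both the norm of the image of a vector and, for $x=\mathrm{Id}$, the norm of $A_n$.

If $\log N$ is $\mu$-integrable, then $n^{-1}\log\|A_nx\|$ converges almost surely to a constant $\lambda(x)$ (see \cite{FK,FKi}). Our subject is the process
\begin{equation}\label{Z}
Z_{n,x}(t)=\frac{\log\|A_{[nt]}x\|-[nt]\lambda(x)}{b_n},\qquad t\in[0,1],
\end{equation}
under the moment condition
\begin{equation}\label{mom}
\int_G(\log N(g))^2\,\mu(dg)<\infty .
\end{equation}
Put $a_n=b_n^2/n$. The positive sequence $(b_n)$ will either be $b_n=\sqrt n$, or be such that
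\begin{equation}\label{seq}
b_n\text{ is nondecreasing},\qquad b_n/n\text{ is nonincreasing and tends to }0,\qquad a_n\to\infty .
\end{equation}
In the second case the relevant tail condition is that of Arcones \cite{Arc}:
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1{a_n}\log\big(n\,\mu\{\log N>b_n\}\big)=-\infty .
\end{equation}

Most of what is known about \eqref{Z} requires $\mu$ to be \emph{strongly irreducible} ($\Gamma_\mu$ preserves no finite union of nonzero proper subspaces) and often \emph{proximal} ($\Gamma_\mu$ contains a matrix with a simple dominant eigenvalue). Under both assumptions, Le Page \cite{L} proved the classical limit theorems when $\log N$ has an exponential moment. Cuny, Dedecker and Merlev\`ede \cite[Theorem 2.3]{CDM} then obtained the functional moderate deviation principle under \eqref{mom} and \eqref{tail}; this is the result that we extend. Expansions of Cram\'er type were later given by Xiao, Grama and Liu \cite{XGL}; see also Jirak \cite{J}. Benoist and Quint \cite{BQ} proved the central limit theorem under \eqref{mom} and strong irreducibility alone, and their book \cite{BQbook} treats reductive groups under an exponential moment.

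Without irreducibility, Barrientos and Malicet \cite{BM}, following Aoun and Guivarc'h \cite{AG}, recently proved Gaussian limit theorems and deviation bounds when the top Lyapunov exponent is simple and $\log N$ has an exponential moment. When this exponent is not simple, the fluctuations need not be Gaussian: see \cite[Example 2]{FK}, \cite[Example 4.15]{BQ}, and Kalenski\u{\i} \cite{K}, who found functionals of a Wiener process for triangular matrices. We know of no earlier limit law or moderate deviation principle that covers all measures.

In this paper we make no algebraic assumption on $\mu$. Section \ref{sec:res} contains the moderate deviation principle, an invariance principle, the necessity of \eqref{tail}, and a consequence for large deviations. All the direct statements come from one approximation of $\log\|A_nx\|$ by a last passage functional of a vector martingale. It is proved in Section \ref{sec:conn} when the Zariski closure is connected, and in Section \ref{sec:gen} in general. The main difficulty is the lower bound, since cancellations between the blocks of $A_n$ must be ruled out with superexponential probability, and the projective action need not contract. We first bound these cancellations in probability. We then upgrade the bound by a general result on subadditive arrays, proved in the Appendix.

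\smallskip

We write $A_{j,k}=Y_k\cdots Y_{j+1}$ (with $A_{k,k}=\mathrm{Id}$), $X_k=\log N(Y_k)$ and $\F_k=\sigma(Y_1,\ldots,Y_k)$. Spaces of c\`adl\`ag paths on $[0,1]$ carry the uniform norm, so our statements also hold for the Skorokhod topology. A \emph{moderate deviation principle} (MDP) is a large deviation principle with speed $a_n$ and a good rate function. The letters $c,C$ denote positive constants that may change from line to line.

\section{The case of an arbitrary measure}\label{sec:res}

\subsection{A moderate deviation principle}

Let $H$ be the Zariski closure of $\R^*\Gamma_\mu$ in $G$. It is a group. Let $H^\circ$ be its identity component for the Zariski topology, $q=[H:H^\circ]$, and $\A$ the matrix algebra spanned by $H^\circ$. By Wedderburn's principal theorem,
$$
\A=\A_1\oplus\cdots\oplus\A_p\oplus J ,
$$
where $J$ is an ideal with $J^d=0$ and the $\A_i$ are simple algebras with $\A_i\A_j=0$ for $i\ne j$. The units $e_i$ of the $\A_i$ add up to $\mathrm{Id}$, and the projections $\pi_i:\A\to\A_i$ are multiplicative. Let $0=\tau_0<\tau_1<\cdots$ be the times $n$ at which $A_n\in H^\circ$, and define the exponent of the $i$-th block as the almost sure limit
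$$
\gamma_i=\lim_{k\to\infty}\tau_k^{-1}\log\|\pi_i(A_{\tau_k})\| .
$$

A word $(i_1,\ldots,i_r)$, with $1\le r\le d$, is \emph{admissible for $x$} if
$$
e_{i_r}\A\, e_{i_{r-1}}\A\cdots e_{i_1}\A\, x\ne\{0\} .
$$
Deleting letters preserves admissibility. From now on $\lambda(x)$ denotes the largest $\gamma_i$ over the admissible letters $i$; Theorem \ref{main}(i) shows that this agrees with the Introduction. Let $\I(x)$ be the set of admissible letters with $\gamma_i=\lambda(x)$, and $\C(x)$ the set of admissible words with letters in $\I(x)$. For a path $h=(h_i)_{i\in\I(x)}$, put
\begin{equation}\label{Phi}
\Phi_x(h)(t)=\max_{(i_1,\ldots,i_r)\in\C(x)}\ \sup_{0=t_0\le t_1\le\cdots\le t_r=t}\ \sum_{l=1}^r\big(h_{i_l}(t_l)-h_{i_l}(t_{l-1})\big).
\end{equation}
The map $\Phi_x$ is Lipschitz. A compact set $\K$ of nonzero matrices of a given size is called \emph{homogeneous} if $\C(\cdot)$ is constant on it. A single point is always homogeneous.

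\begin{Theorem}\label{main}
Let $\mu$ be any probability measure on $G$ satisfying \eqref{mom}, and let $x\ne0$. Then
$$
(qk)^{-1/2}\big(\log\|\pi_i(A_{\tau_k})\|-\lambda(x)\tau_k\big)_{i\in\I(x)}
$$
converges in law to a centered Gaussian vector, whose covariance we denote by $\Sigma$. Moreover:
\begin{enumerate}
\item[(i)] If $b_n=\sqrt n$, then $Z_{n,x}$ converges in law to $\Phi_x(\Sigma^{1/2}W)$, where $W$ is a standard Brownian motion in $\R^{\I(x)}$.
\item[(ii)] Assume \eqref{seq} and \eqref{tail}, and let $\K$ be a homogeneous set containing $x$. For every Borel set $E$ of paths,
\begin{multline*}
-\inf_{E^\circ}I_x\le\liminf_{n\to\infty}\frac1{a_n}\log\inf_{x'\in\K}\P(Z_{n,x'}\in E)\\
\le\limsup_{n\to\infty}\frac1{a_n}\log\sup_{x'\in\K}\P(Z_{n,x'}\in E)\le-\inf_{\bar E}I_x ,
\end{multline*}
with the good rate function
$$
I_x(\varphi)=\inf\Big\{\frac12\int_0^1|f(s)|^2ds\ :\ \varphi=\Phi_x\Big(\Sigma^{1/2}\int_0^{\cdot}f(s)\,ds\Big)\Big\}.
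$$
\end{enumerate}
\end{Theorem}

\begin{Remark}
If $\mu$ is strongly irreducible, then $H^\circ$ acts irreducibly, so $\A$ is simple. Hence $\Phi_x(h)=h-h(0)$ and the unit sphere is homogeneous. We recover the MDP of \cite{CDM}, with its uniformity in $x$, and without proximality. In general the limit depends on $x$, so some restriction on $\K$ is needed.
\end{Remark}

At a fixed time the rate function has a closed form, which depends on $\Sigma$ only. Let $w$ range over the probability vectors on $\I(x)$, and put
$$
V_+=\max_w\langle w,\Sigma w\rangle=\max_i\Sigma_{ii},\qquad V_-=\min_w\langle w,\Sigma w\rangle .
$$

\begin{Corollary}\label{oned}
Under \eqref{mom}, \eqref{seq} and \eqref{tail}, $Z_{n,x}(1)$ satisfies the MDP with a rate function that vanishes at $0$ and equals $y^2/(2V_+)$ for $y>0$ and $y^2/(2V_-)$ for $y<0$ (where $y^2/0=\infty$).
\end{Corollary}

\begin{Remark}
Let $Y_1$ be upper triangular with independent entries, standard normal above the diagonal and standard lognormal on it. Then $\C(\mathrm{Id})$ consists of the nonincreasing words and $\Sigma=\mathrm{Id}$. So $n^{-1/2}\log\|A_n\|$ converges to a Brownian last passage time, which has the law of the largest eigenvalue of a $d\times d$ GUE matrix \cite{Ba,GTW}. Here $V_+=1$ and $V_-=1/d$.
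\end{Remark}

Theorem \ref{main} rests on the following approximation, proved in Sections \ref{sec:conn} and \ref{sec:gen}.

\begin{Proposition}\label{approx}
Assume \eqref{mom}, and either $b_n=\sqrt n$, or \eqref{seq} and \eqref{tail}. Suppose that $\I_0=\{i:\gamma_i=0\}$ is not empty. Then $(qk)^{-1/2}(\log\|\pi_i(A_{\tau_k})\|)_{i\in\I_0}$ has a centered Gaussian limit, with covariance $\Sigma_0$, and there are step processes $K_n$ in $\R^{\I_0}$ with the following properties.
\begin{enumerate}
\item If $b_n=\sqrt n$, then $K_n$ converges in law to $\Sigma_0^{1/2}W$. Otherwise $K_n$ satisfies the MDP with rate function $h\mapsto\inf\{\frac12\|f\|_2^2:h=\Sigma_0^{1/2}\int_0^\cdot f\}$.
\item If $\lambda(x)=0$ and $(x_n)$ stays in a homogeneous set containing $x$, then for all $\eps>0$,
$$
\lim_{n\to\infty}a_n^{-1}\log\P\big(\|Z_{n,x_n}-\Phi_x(K_n)\|_\infty>\eps\big)=-\infty .
$$
\end{enumerate}
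\end{Proposition}

\noindent{\bf Proof of Theorem \ref{main}.}
Multiplying each $Y_k$ by $e^{-\lambda(x)}$ changes none of $H$, $\tau_k$, $\C(x)$, and subtracts $\lambda(x)$ from each $\gamma_i$. It preserves \eqref{mom} and, by Lemma \ref{light} below, \eqref{tail}. So we may assume $\lambda(x)=0$. Item (i) follows from Proposition \ref{approx} by continuity of $\Phi_x$. The contraction principle and exponential equivalence \cite[Theorems 4.2.1 and 4.2.13]{DZ} give the MDP for $Z_{n,x_n}$, for every sequence $(x_n)$ in $\K$. This is (ii). $\Diamond$

\medskip

\noindent{\bf Proof of Corollary \ref{oned}.}
Let $h=\Sigma^{1/2}\int_0^\cdot f$. The Cauchy--Schwarz inequality, applied to each sum in \eqref{Phi}, gives
\begin{equation}\label{CS}
\|\Phi_x(h)\|_\infty\le\sqrt{V_+}\,\|f\|_2 .
\end{equation}
If $w$ realizes $V_-$, then $\Phi_x(h)(1)\ge\max_ih_i(1)\ge\langle w,h(1)\rangle\ge-\sqrt{V_-}\|f\|_2$. So the rate function is at least the announced one.

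For the reverse inequality, note that $\Phi_x(h)(1)=\max_ih_i(1)$ when $h$ is linear. Take the constant function $f=y\Sigma^{1/2}w/\langle w,\Sigma w\rangle$, where $w$ realizes $V_+$ if $y>0$ and $V_-$ if $y<0$. Optimality of $w$ gives $\max_i(\Sigma w)_i=V_+$ in the first case and $\min_i(\Sigma w)_i=V_-$ in the second. Hence $\Phi_x(h)(1)=y$, at the announced cost. $\Diamond$

\subsection{Necessity of the tail condition}

Let $s_1(g)\ge\cdots\ge s_d(g)$ be the singular values of $g$. We say that \emph{the singular values satisfy the MDP} if there are reals $\lambda_1,\ldots,\lambda_d$ such that the process
$$
t\mapsto b_n^{-1}\big(\log s_k(A_{[nt]})-[nt]\lambda_k\big)_{1\le k\le d}
$$
satisfies an MDP whose rate function is infinite on discontinuous paths.

\begin{Theorem}\label{iff}
Let $(b_n)$ satisfy \eqref{seq}.
\begin{enumerate}
\item[(i)] Assume $\liminf b_n/\sqrt{n\log n}>0$. For any probability measure $\mu$ on $G$, the singular values satisfy the MDP if and only if \eqref{tail} holds.
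\item[(ii)] If $\Gamma_\mu$ acts irreducibly and \eqref{mom} holds, the same equivalence is true without restriction on $(b_n)$. If moreover $|\det Y_1|=1$ almost surely, then \eqref{tail} is necessary for the conclusion of Theorem \ref{main}(ii), even for a single $x$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The restriction on $(b_n)$ in (i) cannot simply be dropped. Take $b_n=\sqrt{n\log\log n}$ for large $n$, and
$Y_k=\left(\begin{smallmatrix}2&e^{T_k}\\0&1\end{smallmatrix}\right)$ with $T_k\ge0$ and $\P(T_k>t)\sim(t\log t)^{-2}$. Then \eqref{mom} holds, and the limit in \eqref{tail} equals $-2$. However, $|\log s_1(A_k)-k\log2|$ and $|\log s_2(A_k)|$ are bounded by $U=\log(1+\sum_l2^{-l}e^{T_l})$, and $\P(U>t)=O(1/t)$. So the singular values satisfy the MDP, with a rate function that is infinite except at $0$. In (ii), we do not discuss whether \eqref{mom} is itself necessary.
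\end{Remark}

\noindent{\bf Proof of Theorem \ref{iff}.}

{\it Sufficiency.} In case (i), \eqref{tail} gives $\mu\{\log N>n\}\le n^{-4}$ for large $n$, so \eqref{mom} holds in both cases. Let $\lambda_1\ge\cdots\ge\lambda_d$ be the Lyapunov exponents. Apply Proposition \ref{approx} to the image of $\mu$ under
$$
g\mapsto\bigoplus_{k=1}^de^{-\lambda_1-\cdots-\lambda_k}\textstyle\bigwedge^kg ,
$$
which satisfies \eqref{tail} by Lemma \ref{light}. If $x^{(k)}$ is the inclusion of the $k$-th summand, then $\lambda(x^{(k)})=0$, so the same $K_n$ serves for all $k$. Since $\|\bigwedge^kg\|=s_1(g)\cdots s_k(g)$, the contraction principle gives the result.

{\it Necessity.} The paths with a jump of size at least $\eps$ form a closed set on which the rate function is infinite. So the probability of such a jump is at most $e^{-Ka_n}$ for every $K$ and all large $n$. The jump at time $1/n$ gives $a_n^{-1}\log\mu\{\log N>b_n\}\to-\infty$. This is \eqref{tail} when $\log n=O(a_n)$, which proves (i).

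Suppose now that $\Gamma_\mu$ is irreducible. For nonzero matrices $g$ and $B$, we have $guB\neq0$ for some $u\in\Gamma_\mu$. By compactness and Fatou's lemma, there are $m$ and $c>0$ such that
$$
\sum_{l=0}^{m-1}\P\big(\|gA_lB\|>c\|g\|\,\|A_lB\|\big)\ge c\qquad\text{for all }g,B\ne0 .
$$
Let $p_n=\mu\{\log\|g\|>\eps b_n\}$. Conditionally on the past, any $m$ consecutive times contain, with probability at least $cp_n/m$, a time $k$ such that
$$
\log\|A_kx\|-\log\|A_{k-1}x\|>\eps b_n+\log c .
$$
Hence $Z_{n,x}$ has a jump larger than $\eps/2$ with probability at least $1-(1-cp_n/m)^{[n/m]}$. It follows that $a_n^{-1}\log(np_n)\to-\infty$.

For the singular values, use this with $x=\mathrm{Id}$, both for $A_n$ and for the transpose of $A_n^{-1}$, which is also an irreducible walk. For the last assertion, use $\log N(g)\le d\log\|g\|$ and $\eps=1/d$. $\Diamond$

\subsection{Upper bounds for large deviations}

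The next result extends \cite[Theorem 2.1]{CDM} to every $\mu$, and identifies the best constant for small deviations. For a homogeneous set $\K$, put
$$
p_n(y)=\sup_{x\in\K}\P\Big(\max_{1\le k\le n}\big|\log\|A_kx\|-k\lambda(x)\big|>ny\Big).
$$

\begin{Theorem}\label{LD}
Assume that $\int e^{\delta(\log N)^r}d\mu<\infty$ for some $\delta>0$ and $r\ge1$. There is $c>0$ such that, for all $y>0$,
$$
\limsup_{n\to\infty}n^{-1}\log p_n(y)\le-c\,\big(y^2{\bf 1}_{y<1}+y^r{\bf 1}_{y\ge1}\big).
$$
Moreover,
$$
\lim_{y\to0}\liminf_{n\to\infty}\frac{\log p_n(y)}{ny^2}=\lim_{y\to0}\limsup_{n\to\infty}\frac{\log p_n(y)}{ny^2}=-\frac1{2V_+}.
$$
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{LD}.}
Let $y_j$ decrease to $0$, and let $n_j$ grow so fast that $n_jy_j$ increases and $\sqrt{n_j}\,y_{j+1}\to\infty$. Define $b_n$ by linear interpolation of $b_0=0$ and $b_{n_j}=n_jy_j$. Then \eqref{seq} and \eqref{tail} hold. Theorem \ref{main}, together with \eqref{CS} and Corollary \ref{oned}, gives $(n_jy_j^2)^{-1}\log p_{n_j}(y_j)\to-1/(2V_+)$. Each $n_j$ may be taken along a subsequence realizing the upper, or the lower, limit at $y_j$. This proves the second assertion.

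The first assertion follows for bounded $y$, since $p_n$ is nonincreasing. For large $y$, bound the maximum by $C+\sum_{k\le n}(X_k+|\lambda(x)|)$, and use
$$
\P\Big(\sum_{k\le n}X_k>nt\Big)\le\P\Big(\sum_{k\le n}X_k^r>nt^r\Big)\le e^{-\delta nt^r}\big(\E e^{\delta X_1^r}\big)^n .\qquad\Diamond
$$

\section{The case of a connected group}\label{sec:conn}

We prove here Proposition \ref{approx} when $H=H^\circ$, so that $q=1$ and $\tau_k=k$. The two regimes for $(b_n)$ are treated together; in both, $a_n\ge1$ for large $n$ and $a_n=o(n)$.

Events $E_n$ are called \emph{negligible} if $a_n^{-1}\log\P(E_n)\to-\infty$. Random variables $R_n$ are negligible if the events $\{|R_n|>\eps b_n\}$ are negligible for every $\eps>0$. A nonnegative variable $X$ is \emph{light} if $\E X^2<\infty$ and $a_n^{-1}\log(n\P(X>b_n))\to-\infty$. When $b_n=\sqrt n$, the second condition follows from the first. So $X_1$ is light in both regimes.

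\subsection{Three auxiliary results}

The results of this subsection are proved in the Appendix. The first two do not involve $H$.

\begin{Lemma}\label{light}
If $X$ is light, then for all $s,\eps>0$,
$$
\E\big(X^2(e^{sb_nX/n}-1){\bf 1}_{X\le b_n}\big)\to0\qquad\text{and}\qquad a_n^{-1}\log\big(n\P(X>\eps b_n)\big)\to-\infty .
$$
In particular $C(1+X)$ is light, and the maximum of $n$ copies of $X$ is negligible.
\end{Lemma}

\begin{Proposition}\label{subadd}
For each $n$, let $(\Delta(j,k))_{0\le j<k}$ be nonnegative variables such that $\Delta(j,k)$ is $\F_k$-measurable and
$$
\Delta(j,l)\le\Delta(j,k)+\Delta(k,l),\quad \Delta(k-1,k)\le C(1+X_k),\quad \P(\Delta(j,k)>T\,|\,\F_j)\le\delta(T).
$$
Here $C$ and $\delta$ do not depend on $n$, and $\delta(T)\to0$ as $T\to\infty$. Then $\Delta(j_n,k_n)$ is negligible for all deterministic $j_n<k_n\le n$.
\end{Proposition}

Since $H$ is an irreducible variety,
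\begin{equation}\label{span}
\text{$\Gamma_\mu$ is not contained in a finite union of proper subspaces of its linear span $\A$.}
\end{equation}
For the same reason, \eqref{span} holds for the transposed measure, and for the image of $\mu$ under any representation whose entries are homogeneous polynomials of a common degree. Let $\B$ be the unit ball of $\A$. A seminorm $Q$ on an $\A$-module is called \emph{regular} if $Q(u\xi)\le\|u\|Q(\xi)$ for all $u\in\A$ and all $\xi$.

\begin{Proposition}\label{insert}
Assume \eqref{span}. For each $\delta>0$ there is $T$ such that, for every regular seminorm $Q$, every $\xi$ and every $k\geq 0$,
$$
\P\Big(Q(A_k\xi)<e^{-T}\sup_{u\in\B}Q(A_ku\xi)\Big)\le\delta .
$$
\end{Proposition}

\subsection{The diagonal blocks}\label{sec:diag}

Let $S_i$ be a simple $\A_i$-module, on which $\A$ acts through $\pi_i$. The action of $\Gamma_\mu$ on $S_i$ is strongly irreducible. Indeed, if a finite union of proper subspaces $U_l$ were invariant and contained $v\ne0$, the proper subspaces $\{u\in\A:uv\in U_l\}$ would cover $\Gamma_\mu$. We use three known facts.
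\begin{itemize}
\item There are $r_i\ge1$ and a strongly irreducible and proximal representation $\rho_i$ of $\Gamma_\mu$, on a subquotient $V_i$ of $\bigwedge^{r_i}S_i$, such that $\log\|\pi_i(g)\|-r_i^{-1}\log\|\rho_i(g)\|$ is bounded on $\Gamma_\mu$ \cite[Lemma 4.13]{BQ}.
\item Under \eqref{mom}, there is a continuous function $\psi_i$ on the projective space $P(V_i)$ such that
$$
D_i(g,\bar v)=r_i^{-1}\log\big(\|\rho_i(g)v\|/\|v\|\big)-\gamma_i-\psi_i(\bar v)+\psi_i(g\bar v)
$$
has zero $\mu$-mean for every $\bar v\in P(V_i)$ \cite[Section 4.3]{BQ}.
\item For all $\bar v,\bar w\in P(V_i)$, the distance between $A_n\bar v$ and $A_n\bar w$ tends to $0$ almost surely \cite[Theorem III.4.3]{BL}.
\end{itemize}
Fix unit vectors $v_i\in V_i$. Consider the Markov chain $\zeta_k=(A_k\bar v_i)_i$ on $\prod_iP(V_i)$, and the martingale
$$
M(k)=\sum_{l=1}^kD(Y_l,\zeta_{l-1}),\qquad D=(D_1,\ldots,D_p).
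$$
Its increments satisfy $|D(Y_l,\cdot)|\le C(1+X_l)$. The third fact shows that $(\zeta_k)$ has a unique stationary law. Let $\bar\Sigma$ be the integral, for this law, of the continuous matrix function $\mathcal V(\zeta)=\int D(g,\zeta)D(g,\zeta)^T\mu(dg)$. Put
$$
\omega_n(\eta)=\max\{|M(k)-M(j)|:0\le j\le k\le n,\ k-j\le2\eta n\}.
$$

\begin{Lemma}\label{mart}
The process $M([n\,\cdot])/b_n$ has Property 1 of Proposition \ref{approx}, with covariance $\bar\Sigma$. Moreover, for $\eps>0$ and $0<\eta<1$,
\begin{equation}\label{equi}
\limsup_{n\to\infty}a_n^{-1}\log\P(\omega_n(\eta)>\eps b_n)\le-c\,\eps^2/\eta+\log(C/\eta).
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let $\Pi$ be the transition operator of $(\zeta_k)$. By uniqueness of the stationary law, the Ces\`aro means of $\Pi^k\mathcal V$ converge uniformly to $\bar\Sigma$. So $\mathcal V-\bar\Sigma$ is a uniform limit of functions $w-\Pi w$ with $w$ continuous. As in \cite[Proposition 3.1]{BQ}, Azuma's inequality then gives, with constants depending on $\eps$,
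\begin{equation}\label{bracket}
\P\Big(\max_{k\le n}\Big\|\sum_{l<k}(\mathcal V(\zeta_l)-\bar\Sigma)\Big\|>\eps n\Big)\le Ce^{-cn}.
\end{equation}
For $b_n=\sqrt n$, the invariance principle for martingales applies, the Lindeberg condition being clear from the bound on $D$.

Next, let $\bar D_k=D(Y_k,\zeta_{k-1}){\bf 1}_{X_k\le b_n}$. Outside a negligible event, $M(k)=\bar D_1+\cdots+\bar D_k$ for all $k\le n$. Also $|\E(\bar D_k|\F_{k-1})|=o(1/b_n)$. Using Lemma \ref{light} and $|e^y-1-y-y^2/2|\le y^2(e^{|y|}-1)$, we get for each $\vartheta\in\R^p$, uniformly in $k$ and in the past,
\begin{equation}\label{laplace}
\log\E\big(e^{b_n\langle\vartheta,\bar D_k\rangle/n}\,\big|\,\F_{k-1}\big)=\frac{a_n}{n}\Big(\frac12\langle\vartheta,\mathcal V(\zeta_{k-1})\vartheta\rangle+o(1)\Big).
\end{equation}
The function $\mathcal V$ is bounded. Apply the maximal inequality for exponential supermartingales on $O(1/\eta)$ windows of length $O(\eta n)$, with $\vartheta$ along the coordinate axes and $|\vartheta|=c\eps/\eta$. This gives \eqref{equi}.

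Finally, assume \eqref{seq}, and let $\vartheta(\cdot)$ be a step function. Write $\exp(b_nn^{-1}\sum_{k\le n}\langle\vartheta(k/n),\bar D_k\rangle)$ as $\mathcal M_ne^{\mathcal L_n}$, where $\mathcal L_n$ is the sum of the corresponding terms \eqref{laplace}. Then $\E\mathcal M_n=1$, $|\mathcal L_n|\le Ca_n$ and $\E\mathcal M_n^2\le e^{Ca_n}$. By \eqref{bracket} and the Cauchy--Schwarz inequality,
$$
a_n^{-1}\log\E(\mathcal M_ne^{\mathcal L_n})\to\frac12\int_0^1\langle\vartheta(t),\bar\Sigma\vartheta(t)\rangle\,dt .
$$
The G\"artner--Ellis theorem gives the finite-dimensional principles. The bound \eqref{equi} upgrades them to the functional one, as in \cite[Section 5.1]{DZ}. $\Diamond$

\medskip

Given $\eta$, we put $m=\lceil1/\eta\rceil$ and call $n_l=[ln/m]$, $0\le l\le m$, the \emph{grid points}. The intervals $[n_l,n_{l+1}]$ are the \emph{cells}; for large $n$ they have length at most $2\eta n$. Let $\kappa_i(j,k)=\log\|\pi_i(A_{j,k})\|$.

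\begin{Lemma}\label{blocks}
The following variable is negligible:
$$
R_n=\max_i\max_{0\le j\le k\le n}\big|\kappa_i(j,k)-(k-j)\gamma_i-M_i(k)+M_i(j)\big| .
$$
\end{Lemma}

\noindent{\bf Proof.}
We drop the index $i$, and set
$$
\hat\kappa(j,k)=\frac1r\log\|\rho(A_{j,k})\|-(k-j)\gamma,\qquad
\sigma(j,k)=\frac1r\log\frac{\|\rho(A_k)v\|}{\|\rho(A_j)v\|}-(k-j)\gamma .
$$
Then $\sigma(j,k)=M(k)-M(j)+O(1)$, and $\Delta=\hat\kappa-\sigma$ is nonnegative and subadditive. It suffices to show that $\max_{j\le k\le n}\Delta(j,k)$ is negligible.

By irreducibility and compactness, $\sup_u\|Bu\xi\|\ge c\|B\|\,\|\xi\|$ for all $B$ and $\xi$, where $u$ ranges over the unit ball of the algebra spanned by $\rho(\Gamma_\mu)$. So Proposition \ref{insert}, applied to $\rho$, gives
\begin{equation}\label{tight}
\lim_{T\to\infty}\ \sup_{k,\xi}\ \P\big(\|\rho(A_k)\xi\|<e^{-T}\|\rho(A_k)\|\,\|\xi\|\big)=0 ,
\end{equation}
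and the same holds for the transposed matrices. By Proposition \ref{subadd}, $\Delta(n_l,n_{l'})$ is negligible for each pair of grid points.

Inside a cell $[j_0,k_0]$ we use Ottaviani's argument twice. Suppose that $\hat\kappa(j,k)>t$ for some $j\le k$ in the cell. Take the smallest such $k$, which is a stopping time, and an $\F_k$-measurable $j$. Given $\F_k$, each of the inequalities
$$
\hat\kappa(j,k_0)\ge\hat\kappa(j,k)+\hat\kappa(k,k_0)-C,\qquad \hat\kappa(k,k_0)\ge-C(1+\sqrt{\eta n})
$$
holds with probability at least $3/4$. The first follows from \eqref{tight}, with $\xi$ a longest vector in the image of the unit ball under $\rho(A_{j,k})$. The second follows from $\hat\kappa\ge\sigma$ and Chebyshev's inequality. Now repeat the argument backwards in time with the transposed matrices, starting from the largest $j$ for which $\hat\kappa(j,k_0)$ exceeds the new threshold. If $\eta$ is small with respect to $\eps$ and $n$ is large, we obtain
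\begin{align*}
\P\Big(\max_{j_0\le j\le k\le k_0}\hat\kappa(j,k)>4\eps b_n\Big)&\le2\,\P\Big(\max_{j_0\le j\le k_0}\hat\kappa(j,k_0)>3\eps b_n\Big)\le4\,\P\big(\hat\kappa(j_0,k_0)>2\eps b_n\big)\\
&\le4\,\P(\omega_n(\eta)>\eps b_n)+4\,\P(\Delta(j_0,k_0)+C>\eps b_n).
\end{align*}
Every interval is the union of at most two pieces of cells and one interval between grid points. By subadditivity, $\P(\max\Delta>12\eps b_n)$ is therefore at most $(4m+1)\P(\omega_n(\eta)>\eps b_n)$ plus the probability of a negligible event. Let $\eta\to0$ and use \eqref{equi}. $\Diamond$

\medskip

We take for $K_n$ the coordinates of $M([n\,\cdot])/b_n$ that lie in $\I_0$. Lemmas \ref{mart} and \ref{blocks} give the Gaussian limit and Property 1 of Proposition \ref{approx}. For Property 2, fix $x$ and $(x_n)$ as in that statement, and put
\begin{equation}\label{F}
F(k)=\max_{(i_1,\ldots,i_r)\in\C(x)}\ \max_{0=k_0\le\cdots\le k_r=k}\ \sum_{l=1}^r\big(M_{i_l}(k_l)-M_{i_l}(k_{l-1})\big).
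\end{equation}
We must prove that
\begin{equation}\label{goal}
\max_{k\le n}\big|\log\|A_kx_n\|-F(k)\big|\quad\text{is negligible.}
\end{equation}

\subsection{The upper bound}

The columns of $x_n$ lie in the invariant subspace $\{v:e_i\A v=0\text{ whenever }\gamma_i>0\}$, and we restrict all matrices to it. Each $\A_i$ is either killed or mapped isomorphically, and the blocks with $\gamma_i>0$ are killed. Property \eqref{span}, the admissible words and the conclusion of Lemma \ref{blocks} are preserved. So we may assume that $\gamma_i\le0$ for all $i$.

Fix $\eps>0$ and $0<\eta<1$, and let
$$
\Omega_n=\Big\{\omega_n(\eta)\le\eps b_n,\ R_n\le\eps b_n,\ \max_{k\le n}X_k\le\eps b_n\Big\}.
$$
By the preceding lemmas,
\begin{equation}\label{Omega}
\lim_{\eta\to0}\limsup_{n\to\infty}a_n^{-1}\log\P(\Omega_n^c)=-\infty .
\end{equation}
Until the end of the section, the constants do not depend on $\eps$ or $\eta$, and $n$ is large in terms of $\eps$ and $\eta$. Note that
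\begin{equation}\label{Fcont}
|F(k)-F(k')|\le C\omega_n(\eta)\qquad\text{if }k,k'\le n\text{ and }|k-k'|\le2\eta n .
\end{equation}

Write $g=\sum_i\pi_i(g)+\pi_J(g)$ with $\pi_J(g)\in J$, and expand the product $A_{j,k}$. Since $J^d=0$, it is a sum of at most $Cn^d$ terms
$$
\pi_{i_r}(A_{k_{r-1},k})\,\pi_J(Y_{k_{r-1}})\cdots\pi_{i_2}(A_{k_1,k_2-1})\,\pi_J(Y_{k_1})\,\pi_{i_1}(A_{j,k_1-1}),\qquad r\le d .
$$
Put $k_0=j$ and $k_r=k$. On $\Omega_n$, such a term has norm at most $e^{U+C\eps b_n}$, where
$$
U=\sum_{l=1}^r\big(\gamma_{i_l}(k_l-k_{l-1})+M_{i_l}(k_l)-M_{i_l}(k_{l-1})\big).
$$
As $\log n=o(b_n)$, a first consequence is that, on $\Omega_n$,
\begin{equation}\label{short}
\log\|A_{j,k}\|\le C\eps b_n\qquad\text{if }j\le k\le n\text{ and }k-j\le2\eta n .
\end{equation}

Now take $j=0$. A term vanishes on $x_n$ unless its word is admissible for $x_n$. On $\Omega_n$ we have $\max_{k\le n}|M(k)|\le C\eps b_n/\eta$. If a letter with $\gamma_{i_l}<0$ has $k_l-k_{l-1}>\eta n$, then $U\le-c\eta n+C\eps b_n/\eta\le F(k)$. Otherwise, delete all the letters with negative exponent. Give each of their intervals to a neighbouring remaining letter, or to a fixed letter of $\I(x)$ if none remains. The new word is in $\C(x)$, and the martingale part of $U$ changes by at most $2d\eps b_n$. In both cases $U\le F(k)+C\eps b_n$. Therefore, on $\Omega_n$,
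\begin{equation}\label{upper}
\log\|A_kx_n\|\le F(k)+C\eps b_n\qquad\text{for all }k\le n .
\end{equation}

\subsection{The lower bound}

For a regular seminorm $P$ on the matrices of the size of $x$, and $i\in\I(x)$, set
$$
P_i(\xi)=\sup_{u\in\B}P(e_iu\xi).
$$
This seminorm is regular, and $P_i\le CP$. The next lemma says that it grows at least as fast as the $i$-th block.

\begin{Lemma}\label{follow}
On $\Omega_n$, outside a negligible event, all grid points $j\le k$ satisfy
$$
P_i(A_kx_n)\ge\exp\big(M_i(k)-M_i(j)-C\eps b_n\big)\,P_i(A_jx_n).
$$
\end{Lemma}

\noindent{\bf Proof.}
The elements of $e_iJe_i$ can cancel the contribution of the $i$-th block. We control them with a weight. For $\Lambda\ge1$, to be chosen below, define
$$
Q(\xi)=\max_{0\le l<d}\Lambda^l\sup\big\{P(z_l\cdots z_1e_iu\xi):\ u\in\B,\ z_1,\ldots,z_l\in\B\cap e_iJe_i\big\}.
$$
This seminorm is regular, and $P_i\le Q\le\Lambda^dP_i$. Moreover,
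\begin{equation}\label{Qprop}
Q(\xi)\le\sup_{u\in\B}Q(e_iu\xi),\qquad Q(z\xi)\le C\Lambda^{-1}\|z\|\,Q(\xi)\quad\text{for }z\in e_iJe_i .
\end{equation}
The first inequality holds because $e_i^2=e_i$. For the second, note that $e_iuz\in e_iJe_i$ acts as one more factor $z_l$, and that $J^d=0$.

Let $B\in\A$. Since $\A_i$ is simple, $e_i$ lies in the two-sided ideal generated by any of its nonzero elements. By compactness of the unit sphere of $\A_i$, there are $u_l,u_l'\in\A_i$, with $\sum_l\|u_l\|\|u'_l\|\le C$, such that $\sum_lu_l\pi_i(B)u_l'=\|\pi_i(B)\|e_i$. Hence
$$
\|\pi_i(B)\|\,e_i=\sum_lu_lBu_l'-z,\qquad z\in e_iJe_i,\quad\|z\|\le C\|B\| .
$$
Apply this identity to $u\xi$, for $u\in\B$, and use \eqref{Qprop}. With a constant $C_0$ independent of $\Lambda$, we get
$$
\|\pi_i(B)\|\,Q(\xi)\le C_0\sup_{u\in\B}Q(Bu\xi)+C_0\Lambda^{-1}\|B\|\,Q(\xi).
$$
Call $B$ \emph{good} if $2C_0\|B\|\le\Lambda\|\pi_i(B)\|$. For a good $B$,
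\begin{equation}\label{good}
\|\pi_i(B)\|\,Q(\xi)\le2C_0\sup_{u\in\B}Q(Bu\xi).
\end{equation}
On $\Omega_n$ we have $\kappa_i(j,k)\ge-2\eps b_n$ when $k-j\le2\eta n$, because $\gamma_i=0$. In view of \eqref{short}, we can take $\Lambda=e^{C\eps b_n}$ so that, on $\Omega_n$, $A_{j,k}$ is good whenever $j$ and $k$ lie in a common cell.

If $Q(x_n)=0$, the lemma is trivial. Otherwise $Q(A_kx_n)>0$ for all $k$, since $A_k^{-1}\in\A$. Let $E_{j,k}$ be the event that $A_{j',k'}$ is good for all $j\le j'<k'\le k$, and set
$$
\Delta(j,k)={\bf 1}_{E_{j,k}}\Big(\kappa_i(j,k)+\log Q(A_jx_n)-\log Q(A_kx_n)\Big)_+ .
$$
This array is subadditive, and $\Delta(k-1,k)\le C+2X_k$ because $Q$ is regular. By \eqref{good} and Proposition \ref{insert}, $\P(\Delta(j,k)>T|\F_j)\le\delta(T)$, with a function $\delta$ that tends to $0$ and does not depend on $\Lambda$ or $x_n$.

By Proposition \ref{subadd}, outside a negligible event, $\Delta(n_l,n_{l+1})\le\eps b_n/m$ for every $l<m$. On $\Omega_n$ the corresponding indicators equal $1$. Summing over the cells between $j$ and $k$, and using the subadditivity of $\kappa_i$, we obtain
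$$
\log Q(A_kx_n)\ge\log Q(A_jx_n)+\kappa_i(j,k)-\eps b_n .
$$
The lemma follows from $R_n\le\eps b_n$ and $P_i\le Q\le\Lambda^dP_i$. $\Diamond$

\medskip

\noindent{\bf End of the proof of \eqref{goal}.}
Let $(i_1,\ldots,i_r)\in\C(x)$. Define $P^{r+1}=\|\cdot\|$ and $P^l=(P^{l+1})_{i_l}$ for $l=r,\ldots,1$. Then $P^1(x')>0$ exactly when the word is admissible for $x'$. So $P^1(x_n)\ge c$ by compactness.

We work on $\Omega_n$, outside the finitely many negligible events given by Lemma \ref{follow} for these seminorms. For grid points $0=k_0\le\cdots\le k_r=k$,
$$
P^{l+1}(A_{k_l}x_n)\ge cP^l(A_{k_l}x_n)\ge\exp\big(M_{i_l}(k_l)-M_{i_l}(k_{l-1})-C\eps b_n\big)P^l(A_{k_{l-1}}x_n).
$$
We chain these inequalities for $l=1,\ldots,r$. Rounding the optimal times in \eqref{F} to the grid costs at most $2d\eps b_n$. Hence $\log\|A_kx_n\|\ge F(k)-C\eps b_n$ at every grid point $k$.

For any other $k\le n$, let $k'$ be the next grid point. Then $\|A_kx_n\|\ge\|A_{k'}x_n\|/\|A_{k,k'}\|$, and the same lower bound follows from \eqref{short} and \eqref{Fcont}. Together with \eqref{upper} and \eqref{Omega}, this proves \eqref{goal}. $\Diamond$

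\section{The case of several components}\label{sec:gen}

We complete the proof of Proposition \ref{approx} by inducing on $H^\circ$, a classical device (see \cite{BQbook}). The image of $(A_k)$ in the finite group $H/H^\circ$ is an irreducible random walk. So $\E\tau_1=q$, and the matrices $\tilde Y_l=A_{\tau_{l-1},\tau_l}$ are independent with a common law $\tilde\mu$. The cosets of $H^\circ$ are open in $H$, so $\Gamma_{\tilde\mu}$ contains $\Gamma_\mu\cap H^\circ$. Consequently the group attached to $\tilde\mu$ is $H^\circ$, its algebra is $\A$, and its exponents are the $q\gamma_i$.

We have $\log N(\tilde Y_l)\le\tilde X_l$, where $\tilde X_l=\sum_{\tau_{l-1}<k\le\tau_l}X_k$. Let us check that $\tilde X_1$ is light. From any state, the finite walk visits the identity within $q$ steps with probability bounded below. Hence $\P(\tau_1\ge j\,|\,Y_l)\le Ce^{-cj}$ for all $j$ and $l$. Put $\theta=sb_n/n$, $\bar X_k=X_k{\bf 1}_{X_k\le b_n}$ and $U=\sum_{k\le\tau_1}\bar X_k$. On $\{\tau_1=j\}$ we have $U^2\le j\sum_{l\le j}\bar X_l^2$. The Cauchy--Schwarz inequality, applied conditionally on $Y_l$, gives
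$$
\E(U^2e^{\theta U})\le C\,\E(\bar X_1^2e^{\theta\bar X_1})\sum_{j\ge1}j^2e^{-cj/2}\big(\E e^{2\theta\bar X_1}\big)^{j/2}.
$$
By Lemma \ref{light}, $\E e^{2\theta\bar X_1}\to1$, and the right-hand side is bounded for large $n$ by a constant independent of $s$. Thus $\E\tilde X_1^2<\infty$ by Fatou's lemma, and for every $s>0$ and large $n$,
$$
n\P(\tilde X_1>b_n)\le qn\P(X_1>b_n)+n\P(U>b_n)\le qn\P(X_1>b_n)+Ce^{-sa_n}.
$$
So $\tilde X_1$ is light, and Section \ref{sec:conn} applies to $\tilde\mu$.

Let $M$, $\bar\Sigma$ and $F$ be the objects that it attaches to $\tilde\mu$, and let $\ell(k)=\max\{l:\tau_l\le k\}$. For $k\le n$,
$$
\big|\log\|A_kx_n\|-\log\|A_{\tau_{\ell(k)}}x_n\|\big|\le\max_{l\le n+1}\tilde X_l ,
$$
which is negligible. By \eqref{goal}, so is $\max_{k\le n}|\log\|A_kx_n\|-F(\ell(k))|$.

Since $\tau_1$ has an exponential moment, for each $\eta>0$ we have $\max_{k\le n}|\ell(k)-[k/q]|\le\eta n$ outside an event of exponentially small probability. By \eqref{Fcont} and \eqref{equi}, we may therefore replace $F(\ell(k))$ by $F([k/q])$. Proposition \ref{approx} follows, with $K_n(t)=(M_i([nt/q])/b_n)_{i\in\I_0}$ and $\Sigma_0=q^{-1}(\bar\Sigma_{ij})_{i,j\in\I_0}$. $\Diamond$

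\section{Appendix}

\subsection{Proof of Lemma \ref{light}}

Put $\theta=sb_n/n$, so that $\theta\to0$. For large $t\le b_n$, choose $m<n$ with $b_m<t\le b_{m+1}$. Since $b_k/k$ is nonincreasing, $t\le2b_m$ and $\theta t\le2sa_m$. Thus
$$
t^2e^{2\theta t}\P(X>t)\le4a_me^{4sa_m}\,m\P(X>b_m),
$$
and the right-hand side tends to $0$ as $m\to\infty$. Hence $\eps_n=\sup_{1/\theta\le t\le b_n}t^2e^{2\theta t}\P(X>t)$ tends to $0$. Splitting according to the integer part of $\theta X$, we get
$$
\E\big(X^2e^{\theta X}{\bf 1}_{1/\theta<X\le b_n}\big)\le4\eps_n\sum_{j\ge1}e^{1-j}\to0 .
$$
On $\{X\le1/\theta\}$, dominated convergence applies. This proves the first assertion. It gives, for large $n$,
$$
n\P(\eps b_n<X\le b_n)\le\eps^{-2}(\E X^2+1)e^{-s\eps a_n},
$$
and the second assertion follows because $s$ is arbitrary. $\Diamond$

\subsection{Proof of Proposition \ref{subadd}}

By Lemma \ref{light} we may replace $C(1+X_k)$ by $X_k$. All the bounds below depend only on $\delta$ and on the law of $X_1$.

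{\it Step 1: first moments at dyadic scales.} Let $Z_k$ be a nonnegative variable with tail function
$$
\P(Z_k>t)=\sup_j\big\|\P(\Delta(j,j+2^k)>t\,|\,\F_j)\big\|_\infty .
$$
Then $Z_0$ is stochastically dominated by $X_1$, and $Z_{k+1}$ by $Z_k+Z_k'$, where $Z'_k$ is an independent copy of $Z_k$. Choose $T$ with $\delta(T)\le1/64$, and let $m_k=\E Z_k$. We claim that
\begin{equation}\label{sum}
\sum_{k\ge0}2^{-k}m_k^2\le2\,\E X_1^2+264\,T^2 .
\end{equation}

Couple the variables so that $R=Z_k+Z_k'-Z_{k+1}\ge0$, and put $r=\E R=2m_k-m_{k+1}$. Outside an event of probability at most $1/32$, we have $R\le2T$. So $r\le2T+(\E R^2/32)^{1/2}$, which gives $\E R^2\ge16r^2-128T^2$. Also
$$
\E Z_{k+1}^2\le\E(Z_k+Z_k')^2-\E R^2=2\,\E Z_k^2+2m_k^2-\E R^2 .
$$
For $\Psi_k=\E Z_k^2-2m_k^2$, these inequalities yield
$$
\Psi_{k+1}\le2\Psi_k-2m_k^2+8m_kr-18r^2+128T^2\le2\Psi_k-m_k^2+128T^2 .
$$
On the other hand $m_k\le T+(\E Z_k^2/64)^{1/2}$, so that $\Psi_k\ge-4T^2$. Dividing by $2^{k+1}$ and summing gives \eqref{sum}.

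{\it Step 2: exponential moments.} Fix $s>0$ and put $\theta=sb_n/n$. Let $\bar\Delta(j,k)$ be equal to $\Delta(j,k)$ if $\max_{j<l\le k}X_l\le b_n$, and to $0$ otherwise. This array is still subadditive, and $\bar\Delta(j_n,k_n)=\Delta(j_n,k_n)$ outside a negligible event. With $\phi(y)=e^y-1-y$, set
$$
u_k=\sup_j\big\|\E\big(\phi(\theta\bar\Delta(j,j+2^k))\,\big|\,\F_j\big)\big\|_\infty,\qquad w_k=\frac{u_k}{2^k\theta^2}.
$$
The identity $\phi(y+y')=\phi(y)+\phi(y')+(e^y-1)(e^{y'}-1)$ gives $u_{k+1}\le2u_k+(u_k+\theta m_k)^2$. Hence
$$
w_{k+1}\le w_k+2^k\theta^2w_k^2+2^{-k}m_k^2 .
$$
By Lemma \ref{light} and \eqref{sum}, there is $C_1$, independent of $s$, such that $w_0+\sum_k2^{-k}m_k^2\le C_1$ for large $n$. Let $K$ be the largest integer with $2^K\theta^2\le1/(4C_1)$. By induction, $w_k\le2C_1$ for $k\le K$. Therefore
\begin{equation}\label{expdy}
\E\big(e^{\theta\bar\Delta(j,j+2^k)}\,\big|\,\F_j\big)\le1+u_k+\theta m_k\le1+2^{(k-K)/2}\qquad(k\le K).
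\end{equation}

{\it Step 3: conclusion.} We use the bound in probability once more, at the top scale. Split according to whether $\bar\Delta$ exceeds $\theta^{-1/2}$, and apply the Cauchy--Schwarz inequality and \eqref{expdy}:
$$
\E\big(e^{\theta\bar\Delta(j,j+2^K)/2}\,\big|\,\F_j\big)\le e^{\sqrt\theta/2}+\sqrt{2\delta(\theta^{-1/2})}=1+o(1).
$$
Cut $[j_n,k_n]$ into at most $n2^{-K}\le8C_1s^2a_n$ intervals of length $2^K$, and at most one interval of each length $2^k$ with $k<K$. By \eqref{expdy}, the latter intervals contribute a factor at most $e^3$. So $\E e^{\theta\bar\Delta(j_n,k_n)/2}\le e^{3+o(a_n)}$. As $\theta b_n=sa_n$, we get
$$
\limsup_{n\to\infty}a_n^{-1}\log\P\big(\bar\Delta(j_n,k_n)>\eps b_n\big)\le3-s\eps/2 .
$$
It remains to let $s\to\infty$. $\Diamond$

\subsection{Proof of Proposition \ref{insert}}

The measures $\mu^{*m}$ may all be carried by proper subspaces of $\A$. We therefore use the averages $\nu_m=m^{-1}\sum_{j=1}^m\mu^{*j}$.

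{\it Step 1.} For each $K$, there are $j$ and $c>0$ such that any union of $K$ proper subspaces of $\A$ has $\nu_j$-measure at most $1-c$. Indeed, the $\nu_j$-measure of the complement of $K$ hyperplanes is a lower semicontinuous function of these hyperplanes. By \eqref{span} it is positive for all large $j$, and we conclude by compactness.

{\it Step 2.} We show that $\sup_L\nu_m(L)\to0$, where $L$ ranges over the proper subspaces of $\A$. This is a uniform version of Furstenberg's argument on subspaces of maximal mass \cite{Fu}. Suppose that the claim fails, and let $r<\dim\A$ be the least integer such that
$$
\alpha=\limsup_{m\to\infty}\sup_{\dim L=r}\nu_m(L)>0 .
$$
Along a subsequence, choose $L_m$ of dimension $r$ with $\nu_m(L_m)\to\alpha$. Fix $K>2/\alpha$, and take $j$ from Step 1. By minimality of $r$, the intersections of distinct $r$-dimensional subspaces have uniformly small mass. So for large $m$, at most $K$ such subspaces $L'$ satisfy $\nu_m(L')\ge\alpha/2$.

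Now $\int\nu_m(g^{-1}L_m)\,\nu_j(dg)=\nu_m(L_m)+O(j/m)$ tends to $\alpha$, while the integrand is at most $\alpha+o(1)$. Hence, for all $g$ outside a set whose $\nu_j$-measure tends to $0$, $g^{-1}L_m$ is one of these $L'$. Each set $\{g\in\A:gL'\subset L_m\}$ is a subspace of $\A$. It is proper, because $L'$ contains an element that is invertible in $\A$. This contradicts Step 1.

{\it Step 3.} By Step 2, Fatou's lemma and compactness, there are $m$ and $\beta>0$ such that $\nu_m\{g:|\ell(g)|\le\beta\}\le\delta/2$ for every linear form $\ell$ of norm $1$ on $\A$. By the Hahn--Banach theorem, every seminorm $P$ on $\A$ then satisfies
\begin{equation}\label{small}
\nu_m\Big\{g:P(g)<\beta\sup_{u\in\B}P(u)\Big\}\le\delta/2 .
\end{equation}

If $k\le m$, regularity gives $Q(A_ku\xi)\le\|A_k\|\|A_k^{-1}\|Q(A_k\xi)$ for $u\in\B$, and the result is clear. Let $k>m$. For $1\le j\le m$, write $A_k=B_j'B_jA_j$ with $B_j=A_{j,k-m+j}$. The matrix $B_j$ is independent of $A_j$, and its law does not depend on $j$. Apply \eqref{small} to the seminorms $u\mapsto Q(Bu\xi)$ and integrate in $B$. We find $j\le m$ such that, with probability at least $1-\delta/2$,
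$$
Q(B_jA_j\xi)\ge\beta\sup_{u\in\B}Q(B_ju\xi).
$$
On this event, regularity gives
$$
\sup_{u\in\B}Q(A_ku\xi)\le\beta^{-1}\|B_j'\|\,\|B_j'^{-1}\|\,\|A_j\|\;Q(A_k\xi).
$$
The logarithm of the product of these three norms is at most twice a sum of $m$ of the variables $X_l$. It is therefore bounded by a constant with probability at least $1-\delta/2$. $\Diamond$

\end{document}
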